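\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cT}{{\mathcal{T}}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\length}{length}
\newcommand{\ogamma}{\gamma^{\sep}}
\newcommand{\cgamma}{\gamma^{\con}}
\newcommand{\ksep}{{k^{\sep}}}

\title{A short proof of Galois descent for the gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, over an arbitrary field, of the theorem of
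Ro\'e and Xarles on the gonality of curves with a unique gonal map.
Their arguments with Brauer--Severi varieties and with rational
normal scrolls are replaced by the computation of one Euler
characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field with separable closure $\ksep$, and let $C$ be a
curve over $k$; curves are always smooth, projective and
geometrically connected. The \emph{gonality} $\gamma=\gamma(C)$ is the
least degree of a non-constant $k$-morphism from $C$ to $\bP^1$.
Allowing any curve of genus $0$ over $k$ as the target, one obtains
the \emph{conic gonality} $\cgamma$. The \emph{separable gonality} is
$\ogamma=\gamma(C_{\ksep})$. Curves of genus $0$ become projective
lines over $\ksep$ (see Lemma \ref{conics}), so
\begin{equation}\label{chain}
\ogamma\le\cgamma\le\gamma.
\end{equation}

For a hyperelliptic curve the canonical map shows that
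$\ogamma=\cgamma=2$, and a result usually credited to Mestre
\cite{Me} adds that $\gamma=2$ when the genus is even. Ro\'e and
Xarles extended both facts to all curves whose gonal map over $\ksep$
is \emph{unique}, in the sense that $\ksep(C)$ has exactly one
subfield of the form $\ksep(t)$ and of index $\ogamma$. The purpose of
this note is to simplify the proof of their theorem.

\begin{thm}[Ro\'e--Xarles, {\cite[Theorem 1]{RX}}]\label{main}
The following hold for every curve $C$ of genus $g$ over $k$ with a
unique gonal map over $\ksep$.
\begin{enumerate}
\item\label{m1} $\cgamma=\ogamma$.
\item\label{m2} If some $k$-rational divisor on $C$ has odd degree,
then $\gamma=\cgamma=\ogamma$.
\item\label{m3} $\gamma(C_L)=\cgamma=\ogamma$ for some Galois
extension $L/k$ of degree at most $2$. The degree can be taken to be
$2$ whenever $k$ has a Galois extension of that degree.
\item\label{m4} If $\ogamma$ and $g$ have the same parity, then
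$\gamma=\ogamma$.
\end{enumerate}
\end{thm}

In \cite{RX} the extension in \eqref{m3} is said to have degree $2$,
and the one constructed there is Galois. Our wording only makes
explicit the convention needed for fields, such as $\bC$, that have no
such extension.

\medskip

The substance of the theorem is in part \eqref{m4}. The only proofs of
it that we know of are the two in \cite{RX}. The first applies
Riemann--Roch to the series residual to the gonal pencil, using that
the pencil is complete. It descends this series to a Brauer--Severi
variety of dimension $g-\ogamma$, which is then split by means of the
theory of central simple algebras. The second descends the equations
of the scroll swept out by the pencil in canonical space, and shows by
induction on the dimension that a twisted scroll of odd degree has a
rational point.

We need no auxiliary variety of this kind, no Brauer group, and no
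information on the linear series of $C$. Once the gonal map has been
descended to a curve of genus $0$, parts \eqref{m2} and \eqref{m4}
follow together from a property of arbitrary covers of such a curve.

\begin{thm}\label{parity}
Let $f\colon C\to D$ be a non-constant morphism of degree $d$ between
curves over $k$ of genera $g$ and $0$. If $D\not\cong\bP^1_k$, then
every $k$-rational divisor on $C$ has even degree, and $g+d$ is odd.
\end{thm}

The reason is that $f_*\cO_C$ and $\cO_D^{\oplus d}$, whose Euler
characteristics are $1-g$ and $d$, are isomorphic away from finitely
many closed points of $D$, and these all have even degree.

This idea is not new. It underlies the degree formula for the Euler
characteristic, due to Zainoulline \cite{Za} and, in all
characteristics, to Haution \cite{Ha}; the assertion about $g+d$ is an
instance of that formula in dimension one. Closest to our argument is
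Koll\'ar's \cite[Lemmas 3 and 5]{Ko}; see also \cite{KT}. Likewise, we
descend the gonal map by taking invariants of a subfield, as in
Poonen's proof of the tower theorem of Nguyen and Saito
\cite[Proposition 2.4]{Po}. Our contribution is the observation that
these two elementary steps suffice for Theorem \ref{main}. We prove
both, relying on none of the papers just mentioned.

Section \ref{sec:descent} contains the descent, and section
\ref{sec:split} the proofs of the two theorems. Apart from generalities
on curves, the tools are Galois descent for vector spaces and
Riemann--Roch for divisors.

\section{Galois descent of the gonal map}\label{sec:descent}

Put $G=\Gal(\ksep/k)$. Recall Speiser's lemma: if $G$ acts
semilinearly, with open stabilizers, on a $\ksep$-vector space $W$,
then $W=W^G\otimes_k\ksep$. (See \cite[Lemma 2.3.8]{GS} for finite
Galois extensions, and take the union over these.) It applies to every
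$G$-stable $\ksep$-subspace of $\ksep(C)=k(C)\otimes_k\ksep$.

\begin{lem}\label{descent}
If the gonal map of $C$ over $\ksep$ is unique, then there is a
$k$-morphism $f\colon C\to D$ of degree $\ogamma$ onto a curve of
genus $0$.
\end{lem}

\begin{proof}
Let $F=\ksep(t)\subset\ksep(C)$ have index $\ogamma$. For
$\sigma\in G$, the subfield $\sigma(F)=\ksep(\sigma t)$ has the same
index, so it is $F$. By Speiser's lemma $F=F_0\otimes_k\ksep$, where
$F_0=F^G\subset k(C)$. A basis of $k(C)$ over $F_0$ is therefore a
basis of $\ksep(C)$ over $F$, and $[k(C):F_0]=\ogamma$.

Let $D$ be the regular projective model of $F_0$ over $k$, and
$f\colon C\to D$ the morphism given by $F_0\subset k(C)$. Separable
base change preserves regularity, so $D_{\ksep}$ is the regular
projective model of $F$, namely $\bP^1_{\ksep}$. Hence $D$ is smooth,
geometrically connected and of genus $0$.
\end{proof}

\section{Splitting curves of genus zero}\label{sec:split}

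Recall that a $k$-rational divisor on a curve $X$ is an integral
combination of closed points $P$, with $\deg P=[k(P):k]$. Write
$\chi=\dim_kH^0-\dim_kH^1$. If $X$ has genus $g_X$, the Riemann--Roch
theorem \cite[\S7.3]{Liu} gives
$$\chi(\cO_X(A))=\deg A+1-g_X$$
for every such divisor $A$, and a canonical divisor $K_X$ has degree
$2g_X-2$.

The next lemma is classical. We include a proof that works in all
characteristics.

\begin{lem}\label{conics}
Let $D$ be a curve of genus $0$ over $k$.
\begin{enumerate}
\item\label{c1} If $D$ has a closed point of odd degree, then
$D\cong\bP^1_k$.
\item\label{c2} $D_L\cong\bP^1_L$ for some Galois extension $L/k$ of
degree at most $2$.
\end{enumerate}
\end{lem}

\begin{proof}
If $P$ has degree $2m+1$, then $A=P+mK_D$ has degree $1$, so
$\cO_D(A)$ has two independent sections by Riemann--Roch. Their
quotient is a function of degree $1$, which proves \eqref{c1}.

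A smooth curve has a point over $\ksep$ \cite[Proposition
3.2.20]{Liu}, so $D_{\ksep}\cong\bP^1_{\ksep}$ by \eqref{c1}. Thus, if
$V=H^0(D,\cO_D(-K_D))$, we may identify $V\otimes_k\ksep$ with the
space of binary forms $ax^2+bxy+cy^2$. The discriminant $b^2-4ac$ is a
non-zero quadratic form on this space. It is determined by its values
at the vectors $e_i$ and $e_i+e_j$, where $(e_i)$ is a basis of $V$,
so it is non-zero at some $s\in V$. The zeros of $s$ are then two
distinct points of $D(\ksep)$, and $G$ permutes them. They are
therefore rational over a Galois extension $L/k$ of degree at most
$2$, and \eqref{c1} applies to $D_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{parity}]
By Lemma \ref{conics}\,\eqref{c1}, all closed points of $D$ have even
degree. The residue field of a closed point $Q\in C$ contains that of
$f(Q)$, so all closed points of $C$, and hence all $k$-rational
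divisors on $C$, have even degree.

Take a basis $u_1,\dots,u_d$ of $k(C)$ over $k(D)$, and let $E$ be the
sum of the polar divisors of the $u_i$. As global sections of the
coherent sheaf $f_*\cO_C(E)$, the $u_i$ define a map
$\cO_D^{\oplus d}\to f_*\cO_C(E)$ which is bijective at the generic
point. So there is an exact sequence
$$0\longrightarrow\cO_D^{\oplus d}\longrightarrow f_*\cO_C(E)
\longrightarrow\cT\longrightarrow0$$
with $\cT$ supported at finitely many closed points. The finite
morphism $f$ preserves cohomology, so Riemann--Roch gives
$$(\deg E+1-g)-d=\chi(\cT)=\sum_{P\in D}\length(\cT_P)\deg P.$$
Since $\deg E$ and all the $\deg P$ are even, $g+d$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\colon C\to D$ be the morphism of degree $\ogamma$ given by
Lemma \ref{descent}. It shows that $\cgamma\le\ogamma$, so part
\eqref{m1} holds by the inequalities \eqref{chain}.

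Under the hypothesis of part \eqref{m2} or of part \eqref{m4}, Theorem
\ref{parity} forces $D\cong\bP^1_k$. Then $\gamma\le\ogamma$, and the
three gonalities agree.

For part \eqref{m3}, take $L$ as in Lemma \ref{conics}\,\eqref{c2}; if
$L=k$, we may replace it by any quadratic Galois extension of $k$. The
morphism $f_L\colon C_L\to D_L\cong\bP^1_L$ gives
$\gamma(C_L)\le\ogamma$, and the opposite inequality holds because $L$
embeds in $\ksep$.
\end{proof}

Theorem \ref{parity} also shows that the completeness hypothesis in
\cite[Proposition 18]{RX} can be dropped.

\begin{cor}
Every curve of genus $g$ with $\cgamma\equiv g\pmod 2$ satisfies
$\gamma=\cgamma$.
\end{cor}

\begin{proof}
Apply Theorem \ref{parity} to a morphism of degree $\cgamma$ onto a
curve of genus $0$.
\end{proof}

Uniqueness alone does not imply $\gamma=\ogamma$, as the following
cyclic covers illustrate.

\begin{exmp}
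Let $D$ be the conic $x^2+y^2+z^2=0$ over $\bR$, let $p$ be a prime,
and let $h$ be a product of $2p$ pairwise non-proportional real linear
forms. Adjoining a $p$th root of $h/z^{2p}$ to $\bR(D)$ gives a cover
$C\to D$ of degree $p$ with $4p$ complex branch points, all totally
ramified. Hence $g=(p-1)(2p-1)>(p-1)^2$.

Write $\bC(D)=\bC(t)$. If $u\in\bC(C)$ is not in $\bC(t)$, then
$\bC(C)=\bC(t,u)$ because $p$ is prime, and Riemann's inequality
$g\le(\deg t-1)(\deg u-1)$ \cite[Corollary 3.11.4]{St} gives
$\deg u>p$. So $\ogamma=p$ and the gonal map over $\bC$ is unique. A
real function of degree $p$ on $C$ would generate $\bR(D)$, which is
impossible since $D(\bR)=\emptyset$. Thus $\gamma>\ogamma$. Here
$g+p=2p(p-1)+1$ is odd, as it must be.
\end{exmp}

\begin{thebibliography}{Liu}

\bibitem[GS]{GS} P. Gille and T. Szamuely, \emph{Central simple
algebras and Galois cohomology}, Cambridge University Press, 2006.

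\bibitem[Ha]{Ha} O. Haution, \emph{Degree formula for the Euler
characteristic}, Proc. Amer. Math. Soc. \textbf{141} (2013);
arXiv:1103.4076.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Esnault--Levine--Wittenberg
indices}, arXiv:1312.3923.

\bibitem[KT]{KT} J. Koll\'ar and Z. Tian, \emph{Stable maps of curves
and algebraic equivalence of $1$-cycles}, arXiv:2302.07069.

\bibitem[Liu]{Liu} Q. Liu, \emph{Algebraic geometry and arithmetic
curves}, Oxford University Press, 2002.

\bibitem[Me]{Me} J.-F. Mestre, \emph{Construction de courbes de genre
$2$ \`a partir de leurs modules}, in: Effective methods in algebraic
geometry, Progr. Math. \textbf{94}, Birkh\"auser, 1991, 313--334.

\bibitem[Po]{Po} B. Poonen, \emph{Gonality of modular curves in
characteristic $p$}, Math. Res. Lett. \textbf{14} (2007);
arXiv:math/0601141.

\bibitem[RX]{RX} J. Ro\'e and X. Xarles, \emph{Galois descent for the
gonality of curves}, arXiv:1405.5991.

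\bibitem[St]{St} H. Stichtenoth, \emph{Algebraic function fields and
codes}, second edition, Springer, 2009.

\bibitem[Za]{Za} K. Zainoulline, \emph{Degree formula for connective
$K$-theory}, Invent. Math. \textbf{179} (2010); arXiv:0808.2592.

\end{thebibliography}

\end{document}
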